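\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\no}{\noindent}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Dn}{\Delta^{\!n}}
\newcommand{\vfi}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\def\O{\Omega}
\newcommand{\nor}[1]{\| #1 \|}

\title{The local limit of the rescaled nonlocal Shigesada--Kawasaki--Teramoto problem: convergence without self-diffusion and failure without entropy}
\author{Claude}
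\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonlocal Shigesada--Kawasaki--Teramoto problem when its kernel concentrates at a point. For any number of species, we show that strict dissipation of the Boltzmann entropy implies strong convergence, along a subsequence, to a weak solution of the local problem. Self-diffusion is not needed, the initial data need only converge weakly in $L^2$, and the species that do have self-diffusion converge in $L^3$. We then show that the entropy hypothesis cannot be deleted. There is a cyclic system, with positive linear diffusion and no reaction, that has a smooth non-constant periodic travelling wave. It admits no entropy of any form and, on the torus, its nonlocal approximations with bounded oscillating data are not compact.
\vspace{0.25cm}

\no\emph{Keywords: }Nonlocal diffusion, cross-diffusion, rescaled problem, entropy, duality, travelling wave, Shigesada--Kawasaki--Teramoto model.
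\end{abstract}

\section{Introduction}

Diffusion equations driven by an integrable kernel approximate their local counterparts when the kernel is concentrated at the origin. For scalar equations this is well understood, see Andreu et al.\ \cite{Andreu}. We consider the question for the population model of Shigesada, Kawasaki and Teramoto (SKT) \cite{SKT} with $m$ species. Given a kernel $J$, let
\begin{align}
J_n(x)=C_1n^{N+2}J(nx),\qquad C_1^{-1}=\frac12\int_{\R^N}J(z)z_N^2\,dz,\label{def.J}
\end{align}
and $\Dn\vfi(x)=\int_\O J_n(x-y)(\vfi(y)-\vfi(x))\,dy$. The rescaled nonlocal problem is to find $\bu_n=(u_{1n},\dots,u_{mn})$, with non-negative components, such that
\begin{align}
\p_tu_{in}=\Dn p_i(\bu_n)+f_i(\bu_n)\quad\text{in }(0,\infty)\times\O,\qquad \bu_n(0,\cdot)=\bu_{0n},\label{NL}
\end{align}
where
\begin{align*}
p_i(\bu)=u_i\mu_i(\bu),\qquad \mu_i(\bu)=c_i+\sum_{j=1}^ma_{ij}u_j,\qquad f_i(\bu)=u_i\Big(\alpha_i-\sum_{j=1}^m\beta_{ij}u_j\Big).
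\end{align*}
The expected limit is the local problem
\begin{align}
\p_tu_i=\Delta p_i(\bu)+f_i(\bu)\ \text{ in }\O,\qquad \nabla p_i(\bu)\cdot\mathbf n=0\ \text{ on }\p\O,\qquad \bu(0,\cdot)=\bu_0.\label{L}
\end{align}

Galiano and Velasco introduced \eqref{NL} for two species in \cite{GV19}. In \cite{GV21} they proved convergence to \eqref{L} when both self-diffusion coefficients $a_{11},a_{22}$ are positive. Hirvonen, J\"ungel and Pollino \cite{HJP} recently obtained well-posedness for many species with superlinear rates, but they study the limit only numerically. To our knowledge, \cite{GV21} is still the best convergence result for \eqref{NL}. A different nonlocal model, which keeps the Laplacian and mollifies the rates $\mu_i$, is localized in \cite{Moussa,DM}.

The global theory of \eqref{L} rests mainly on entropies. The Boltzmann entropy gives weak solutions for two species, with or without self-diffusion \cite{CJ04,CJ06}. For more species it does so under the \emph{detailed balance} condition
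\begin{align}
\pi_ia_{ij}=\pi_ja_{ji}\quad\text{for all }i,j,\text{ for some }\pi_1,\dots,\pi_m>0,\label{DB}
\end{align}
under a weak cross-diffusion condition \cite{CDJ}, or under the triangle condition of Du and Huang \cite{DH}. A logarithmic entropy covers other coefficients \cite{CJW}. It has been unclear whether such restrictions are essential. The system is normally elliptic whenever $c_i+a_{ii}>0$ for all $i$, as shown by Chen and J\"ungel \cite{CJ21}, who leave open whether an entropy exists in a three-species example that violates \eqref{DB}. The duality estimates of \cite{PS,DLM,LM} also hold for all coefficients.

This article has two objectives. The first is to prove convergence for any number of species whenever the Boltzmann entropy is strictly dissipated. Integration along segments in the entropy variables transfers the local dissipation to \eqref{NL} without loss. We also integrate the equation in time before passing to the limit, a device from the duality method. The limit then needs no uniform bound on the fluxes, which is where self-diffusion is used in \cite{GV21}. The endpoint $L^3$ comes from convergence of the duality energy, in the spirit of \cite{Moussa}.

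The second objective is to decide whether the same statement holds for all coefficients with $c_i>0$. It does not. We construct a periodic travelling wave for a cyclic system, and parabolic scaling turns it into bounded solutions that oscillate arbitrarily fast for all time.

\section{Hypotheses and main results}

We write $Q_T=(0,T)\times\O$ and refer to the following assumptions as \textbf{(H)}.
\begin{enumerate}
\item $\O\subset\R^N$ is a bounded Lipschitz open set, or $\O=\T^N=\R^N/\mathbb Z^N$. On the torus, functions are extended periodically, integrals in $y$ against the kernel are taken over $\R^N$, and the boundary condition is dropped.
\item $J\geq0$ is continuous, radial, radially non-increasing and compactly supported, with $\int_{\R^N}J=1$.
\item The constants $c_i,a_{ij},\alpha_i,\beta_{ij}$ are non-negative.
\item The data $\bu_{0n}\in L^\infty(\O)^m$ are non-negative and $\bu_{0n}\rightharpoonup\bu_0$ weakly in $L^2(\O)^m$.
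\end{enumerate}
For comparison, we recall the earlier result. It is not used in the proofs.

\begin{theoremA}[\cite{GV21}]
Assume (H) with $\O\subset\R^N$, $m=2$, $a_{12}=a_{21}=1$, $a_{11},a_{22}>0$ and $\bu_{0n}=\bu_0\in (L^\infty(\O)\cap BV(\O))^2$. Then a subsequence of $\{\bu_n\}$ converges in $L^q(Q_T)$, for $q<3$, to a weak solution of \eqref{L} that belongs to $L^2(0,T;H^1(\O))$.
\end{theoremA}

The nonlocal problem itself needs no condition on the coefficients.

\begin{proposition}\label{prop}
Under (H), problem \eqref{NL} has a unique non-negative solution $\bu_n\in C^1([0,\infty);L^\infty(\O)^m)$.
\end{proposition}

Our structural hypothesis is the following.

\medskip
\no\textbf{(E)} There are $\pi_1,\dots,\pi_m,\kappa>0$ such that, for all $\bu\in(0,\infty)^m$ and $\xi\in\R^m$,
\begin{align*}
D(\bu,\xi):=\sum_i\pi_iu_i\xi_i\Big(c_i\xi_i+\sum_ja_{ij}u_j(\xi_i+\xi_j)\Big)\geq\kappa\sum_i\min(u_i,u_i^2)\,\xi_i^2.
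\end{align*}
With $\xi_i=\p_{x_k}\log u_i$, summed over $k$, $D$ is the local dissipation of the entropy $\sum_i\pi_ih(u_i)$, where $h(s)=s\log s-s+1$. Under \eqref{DB},
\begin{align}
D(\bu,\xi)=\sum_i\pi_ic_iu_i\xi_i^2+\frac12\sum_{i,j}\pi_ia_{ij}u_iu_j(\xi_i+\xi_j)^2,\label{DDB}
\end{align}
so (E) holds as soon as $c_i+a_{ii}>0$ for all $i$. If all $c_i>0$, then (E) also follows from the weak cross-diffusion condition \cite{CDJ} and from the triangle condition \cite[Theorem~1]{DH}.

\begin{theorem}\label{th1}
Assume (H) and (E). There are a subsequence and a function $\bu\geq0$ such that, for all $T>0$ and all $i$:
\begin{enumerate}
\item[(a)] $u_{in}\to u_i$ in $L^q(Q_T)$ for every $q<2$, while $p_i(\bu_n)\to p_i(\bu)$ and $f_i(\bu_n)\to f_i(\bu)$ in $L^1(Q_T)$.
\item[(b)] $u_i\in L^2(Q_T)$, $h(u_i)\in L^\infty(0,T;L^1(\O))$, $p_i(\bu)\in L^{3/2}(Q_T)\cap L^1(0,T;W^{1,1}(\O))$, and
\begin{align}
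-\int_{Q_T}u_i\p_t\psi+\int_{Q_T}\nabla p_i(\bu)\cdot\nabla\psi=\int_{Q_T}f_i(\bu)\psi+\int_\O u_{0i}\psi(0,\cdot)\label{weak}
\end{align}
for all $\psi\in C^\infty(\overline{Q_T})$ with $\psi(T,\cdot)=0$.
\item[(c)] If $a_{ii}>0$, then $u_{in}\to u_i$ strongly in $L^3(Q_T)$.
\item[(d)] If \eqref{DB} holds, then $\sqrt{u_iu_j}\in L^2(0,T;H^1(\O))$ whenever $a_{ij}>0$ (including $j=i$), and $\nabla p_i(\bu)\in L^{6/5}(Q_T)$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $c_i=a_{ii}=0$ and the other species vanish, \eqref{NL} is a logistic equation at each point. Data that alternate between two values on finer and finer sets then give a non-compact sequence. Thus, under \eqref{DB}, and in particular for two species with $a_{12}a_{21}>0$, conclusion (a) holds for all data in (H)$_4$ if and only if $c_i+a_{ii}>0$ for all $i$.
\end{remark}

The second theorem shows that (E) cannot be replaced by positivity of the coefficients $c_i$ and $a_{ii}$.

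\begin{theorem}\label{th2}
There exist $m\in\mathbb N$ and $\gamma_0>0$ such that, for each $\gamma\in[0,\gamma_0]$, one can find $c_i,b_i>0$ for which the system on $\O=\T^N$ with
\begin{align}
p_i(\bu)=u_i(c_i+\gamma u_i+b_iu_{i-1}),\qquad f_i=0,\qquad i\in\mathbb Z/m\mathbb Z,\label{cyc}
\end{align}
has the following properties.
\begin{enumerate}
\item[(a)] The local system has a smooth, positive, non-constant travelling wave, periodic in time. Hence there is no $H\in C^2((0,\infty)^m)$ such that $z\cdot D^2H(\bu)D\bp(\bu)z>0$ for all $\bu$ and all $z\neq0$.
\item[(b)] For every kernel as in (H)$_2$ there are smooth data $\bu_{0n}\rightharpoonup(1,\dots,1)$, uniformly bounded above and away from zero, such that no subsequence of $\{\bu_n\}$ converges in $L^1(Q_T)$ for any $T>0$.
\item[(c)] Add one species with $p_{m+1}=u_{m+1}\mu_1(\bu)$, $f_{m+1}=0$ and datum $2+\cos2\pi x_1$. The data in (b) can be chosen so that the solutions of the enlarged nonlocal problem converge weakly-$*$ in $L^\infty(Q_T)$ to a function that does not solve the enlarged local problem.
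\end{enumerate}
\end{theorem}

The example is posed on the torus, its data depend on $n$, and $m$ is very large. We do not know whether convergence can fail for a fixed datum, in a domain with boundary, or for three species.

\section{Proof of Theorem~\ref{th1}}

Let
\begin{align*}
\cE_n(v,\vfi)=-\int_\O v\,\Dn\vfi=\frac12\int_\O\int_\O J_n(x-y)(v(y)-v(x))(\vfi(y)-\vfi(x))\,dy\,dx,
\end{align*}
and $\cE_n(v)=\cE_n(v,v)$. Constants $C$ are independent of $n$ and remain bounded for bounded $T$. The next lemma is a form of the compactness theorem of Bourgain, Brezis and Mironescu \cite{BBM}, see also \cite[Theorem~6.11]{Andreu}. All lemmas are proved in Section~\ref{sec.lem}.

\begin{lemma}\label{lem1}
(i) There are linear maps $A_n:L^2(\O)\to H^1(\O)$ such that
\begin{align*}
n\nor{A_nv-v}_{L^2}+\nor{\nabla A_nv}_{L^2}\leq C\cE_n(v)^{1/2},\qquad \nor{v}_{L^2}\leq C\big(\cE_n(v)^{1/2}+\nor{v}_{L^1}\big).
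\end{align*}
(ii) Suppose that, along some subsequence, $v_n\in L^2(\O)$, $v_n\to v$ in $L^1(\O)$ and $\cE_n(v_n)\leq C$. Then $v\in H^1(\O)$, $v_n\to v$ in $L^2(\O)$, $\nor{\nabla v}_{L^2}^2\leq\liminf\cE_n(v_n)$, and $\cE_n(v_n,\vfi)\to\int_\O\nabla v\cdot\nabla\vfi$ for all $\vfi\in C^\infty(\overline\O)$.
\end{lemma}

\no\textbf{Step 1. Duality estimate and proof of Proposition~\ref{prop}. }
This step does not use (E). Replace $\bu_n$ by its positive part on the right-hand side of \eqref{NL}. Picard's theorem in $L^\infty(\O)^m$ gives a unique maximal solution. It is non-negative, because $\p_tu_{in}\geq0$ wherever $u_{in}<0$. Fix $i$ and a time $T$ in the interval of existence, and set
\begin{align*}
v_n=e^{-\alpha_it}u_{in},\qquad q_n=\mu_i(\bu_n)v_n,\qquad W_n(t)=\int_0^tq_n,\qquad G_n(t)=\int_0^tv_n\sum_j\beta_{ij}u_{jn}.
\end{align*}
These functions are non-negative, and \eqref{NL} reads
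\begin{align}
v_n(t)+G_n(t)=u_{0in}+\Dn W_n(t).\label{int}
\end{align}
Integration over $\O$ bounds each $u_{in}$, and hence each $\mu_i(\bu_n)$, in $L^\infty(0,T;L^1(\O))$. Multiplying \eqref{int} by $q_n=\p_tW_n$ gives
\begin{align}
\int_{Q_T}q_n(v_n+G_n)+\frac12\cE_n(W_n(T))=\int_\O u_{0in}W_n(T).\label{en}
\end{align}
By Lemma~\ref{lem1}(i), the right-hand side is at most $\frac14\cE_n(W_n(T))+C+C\int_{Q_T}q_n$. Moreover $q_n\leq\delta q_nv_n+\mu_i(\bu_n)/(4\delta)$ for every $\delta>0$. Taking $\delta$ small, we obtain
\begin{align}
\int_{Q_T}\mu_i(\bu_n)u_{in}^2+\sup_{t\leq T}\big(\cE_n(W_n(t))+\nor{W_n(t)}_{L^1}\big)\leq C.\label{dual}
\end{align}
By \eqref{int}, $v_n(t,x)\leq u_{0in}(x)+\int_\O J_n(x-y)W_n(t,y)\,dy$. For fixed $n$ this is bounded on bounded time intervals, so the solution is global. Proposition~\ref{prop} follows.

From now on we assume (E). It has two consequences:
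\begin{align}
c_i+a_{ii}>0,\qquad\text{and}\qquad a_{ij}>0\ \Longrightarrow\ a_{ji}+a_{jj}>0.\label{str}
\end{align}
For the first, let $\xi$ be the $i$-th unit vector and let the other densities tend to zero. For the second, suppose that $a_{ij}>0$ and $a_{ji}=a_{jj}=0$. Set $u_k=\xi_k=0$ for $k\neq i,j$ and let $u_i=u_j\to\infty$. Then (E) gives $\xi_i\big(2a_{ii}\xi_i+a_{ij}(\xi_i+\xi_j)\big)\geq0$ for all $\xi_i,\xi_j$, which is false.

By \eqref{dual} and \eqref{str}, $u_{in}$ is bounded in $L^2(Q_T)$. If $a_{ij}>0$, then $u_{in}^2u_{jn}$ is bounded in $L^1(Q_T)$. So is $u_{in}u_{jn}^2$: either $a_{ji}>0$, or $a_{jj}>0$ and we use $2u_iu_j^2\leq u_i^2u_j+u_j^3$. Since $2(u_iu_j)^{3/2}\leq u_i^2u_j+u_iu_j^2$, we get
\begin{align}
\nor{u_{in}}_{L^2(Q_T)}+\nor{p_i(\bu_n)}_{L^{3/2}(Q_T)}+\sum_ja_{ij}\int_{Q_T}(u_{in}^2u_{jn}+u_{in}u_{jn}^2)\leq C.\label{bds}
\end{align}

\no\textbf{Step 2. Entropy estimate. }
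Let $g(s)=\int_0^s\min(1,\sigma^{-1/2})\,d\sigma$. Given $\bu,\bv\in(0,\infty)^m$, put $\xi_i=\log(v_i/u_i)$ and $u_i^\theta=u_ie^{\theta\xi_i}$. Differentiating $p_i(\bu^\theta)$ in $\theta$ and using (E), we find
\begin{align*}
\sum_i\pi_i\xi_i\big(p_i(\bv)-p_i(\bu)\big)=\int_0^1D(\bu^\theta,\xi)\,d\theta\geq\kappa\sum_i\int_0^1\Big|\frac{d}{d\theta}g(u_i^\theta)\Big|^2d\theta\geq\kappa\sum_i\big(g(v_i)-g(u_i)\big)^2.
\end{align*}
Under \eqref{DB}, formula \eqref{DDB} gives in the same way the lower bound $2\sum_{i,j}\pi_ia_{ij}(\sqrt{v_iv_j}-\sqrt{u_iu_j})^2$. The reaction terms satisfy
\begin{align*}
f_i(\bu)\log u_i\leq\alpha_i(h(u_i)+u_i)+\sum_j\beta_{ij}u_j(1-u_i\log^+u_i).
\end{align*}
Suppose first that the data are bounded away from zero. Then so is $\bu_n$ on $Q_T$, since $\p_tu_{in}\geq-C(n)u_{in}$. We multiply \eqref{NL} by $\pi_i\log u_{in}$, sum over $i$ and apply Gronwall's lemma:
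\begin{align}
\sup_{t\leq T}\int_\O h(u_{in})+\int_0^T\cE_n(g(u_{in}))\,dt+\sum_j\beta_{ij}\int_{Q_T}u_{in}u_{jn}\log^+u_{in}\leq C.\label{ent}
\end{align}
Under \eqref{DB} we also get
\begin{align}
a_{ij}\int_0^T\cE_n(\sqrt{u_{in}u_{jn}})\,dt\leq C.\label{ent2}
\end{align}
For general data, add $\delta>0$ to them and let $\delta\to0$ with $n$ fixed, using continuous dependence in $L^\infty$.

\medskip
\no\textbf{Step 3. Strong convergence. }
Let $\O'\Subset\O$ be smooth, with $\O'=\O$ on the torus, and let $Q'=(0,T)\times\O'$. By Lemma~\ref{lem1}(i) and \eqref{ent}, for small $z$,
\begin{align*}
\nor{g(u_{in})(\cdot,\cdot+z)-g(u_{in})}_{L^2(Q')}\leq C(|z|+1/n).
\end{align*}
Since $|a-b|\leq(1+\sqrt a+\sqrt b)|g(a)-g(b)|$, the same bound holds for the translates of $u_{in}$ in $L^1(Q')$. Thus, for a spatial mollifier $\rho_\delta$,
\begin{align*}
\nor{u_{in}-\rho_\delta*u_{in}}_{L^1(Q')}\leq C(\delta+1/n).
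\end{align*}
For $\vfi\in C_c^\infty(\O)$, Taylor's formula gives $|\Dn\vfi|\leq C\nor{D^2\vfi}_{L^\infty}$ once the range of $J_n$ is smaller than the distance from the support of $\vfi$ to $\p\O$. By \eqref{NL} and \eqref{bds}, for fixed small $\delta$ the sequence $\rho_\delta*u_{in}$ is therefore bounded in $W^{1,1}(Q')$, and hence precompact in $L^1(Q')$. It follows that $\{u_{in}\}$ is precompact in $L^1(Q')$. By the $L^2$ bound, it is precompact in $L^q(Q_T)$ for $q<2$.

We choose a subsequence that converges to some $\bu$ in these spaces and almost everywhere, for all $T$. By \eqref{bds}, $p_i(\bu_n)\to p_i(\bu)$ in $L^1(Q_T)$. For $K>1$,
\begin{align*}
\beta_{ij}u_{in}u_{jn}\leq\beta_{ij}Ku_{jn}+\beta_{ij}u_{in}u_{jn}\frac{\log^+u_{in}}{\log K}.
\end{align*}
So $f_i(\bu_n)$ is equi-integrable by \eqref{bds} and \eqref{ent}, and Vitali's theorem completes the proof of (a).

\medskip
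\no\textbf{Step 4. Identification of the limit. }
Define $v,q,W,G$ from $\bu$ as in Step 1. By (a), $W_n(t)\to W(t)$ and $G_n(t)\to G(t)$ in $L^1(\O)$, uniformly for $t\leq T$. By \eqref{dual} and Lemma~\ref{lem1}(ii), $W\in L^\infty(0,T;H^1(\O))$, and we may pass to the limit in \eqref{int}. For a.e.\ $t$,
\begin{align}
\int_\O(v+G)(t)\,\vfi+\int_\O\nabla W(t)\cdot\nabla\vfi=\int_\O u_{0i}\vfi\qquad\text{for all }\vfi\in C^\infty(\overline\O).\label{lim}
\end{align}
By Fatou's lemma and Lemma~\ref{lem1}(ii), $\bu$ inherits \eqref{bds} and the bound on $h(u_i)$, and $g(u_i)\in L^2(0,T;H^1(\O))$. The chain and product rules, applied first to the truncations $\min(u_i,K)$, give $|\nabla u_i|\leq(1+\sqrt{u_i})|\nabla g(u_i)|$ and
\begin{align*}
|\nabla(u_iu_j)|\leq u_j(1+\sqrt{u_i})|\nabla g(u_i)|+u_i(1+\sqrt{u_j})|\nabla g(u_j)|.
\end{align*}
The last expression is integrable when $a_{ij}>0$, by \eqref{bds}. Hence $\nabla p_i(\bu)\in L^1(Q_T)$ and $\nabla W(t)=\int_0^t\nabla q$. Differentiating \eqref{lim} in time and removing the factor $e^{-\alpha_it}$ gives \eqref{weak}. This proves (b).

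Under \eqref{DB}, estimate \eqref{ent2} gives $\sqrt{u_iu_j}\in L^2(0,T;H^1(\O))$ when $a_{ij}>0$. This function is also in $L^3(Q_T)$, so $\nabla(u_iu_j)\in L^{6/5}(Q_T)$. Since $\nabla u_i\in L^{4/3}(Q_T)$, (d) follows.

\medskip
\no\textbf{Step 5. Convergence in $L^3(Q_T)$. }
Let $a_{ii}>0$, so that $v\in L^3(Q_T)$ and $q\in L^{3/2}(Q_T)$. We first show that, for a.e.\ $T$,
\begin{align}
\int_\O u_{0i}W(T)\leq\int_{Q_T}q(v+G)+\frac12\nor{\nabla W(T)}_{L^2}^2.\label{rev}
\end{align}
By density, \eqref{lim} holds for $\vfi\in H^1\cap L^\infty$. By truncation and monotone convergence, it holds for every non-negative $\vfi\in H^1(\O)$. Take $T$ such that \eqref{lim} holds at $T$ and $T$ is a Lebesgue point of $\nor{\nabla W(\cdot)}_{L^2}^2$. The choice $\vfi=W(T)$ shows that $qG(T)\in L^1(Q_T)$.

For $t<0$ set $W=G=0$ and $v=u_{0i}$. Let $Z=v+G$ and $q^\tau(t)=(W(t)-W(t-\tau))/\tau\geq0$. Test \eqref{lim} with $q^\tau(t)$ at both times $t$ and $t-\tau$, average the two identities, and integrate over $t\in(0,T)$:
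\begin{align*}
\int_{Q_T}u_{0i}q^\tau=\frac12\int_{Q_T}\big(Z(t)+Z(t-\tau)\big)q^\tau+\frac1{2\tau}\int_{T-\tau}^T\nor{\nabla W}_{L^2}^2.
\end{align*}
Let $\tau\to0$. The left-hand side tends to $\int_\O u_{0i}W(T)$. The terms containing $v$ tend to $\int_{Q_T}qv$, because $q^\tau\to q$ in $L^{3/2}$, translations are continuous in $L^3$, and $\int_0^\tau\!\int_\O u_{0i}q^\tau\leq\int_\O u_{0i}W(\tau)\to0$. Since $G$ is non-decreasing in time, the terms containing $G$ are at most
\begin{align*}
\int_{Q_T}Gq^\tau=\int_{Q_T}q(s)\Big(\frac1\tau\int_s^{\min(s+\tau,T)}G(t)\,dt\Big)dx\,ds.
\end{align*}
This tends to $\int_{Q_T}qG$, the integrand being dominated by $qG(T)$. Thus \eqref{rev} holds.

Now return to \eqref{en}. Its right-hand side converges to $\int_\O u_{0i}W(T)$, because $W_n(T)\to W(T)$ in $L^2(\O)$. Fatou's lemma, Lemma~\ref{lem1}(ii) and \eqref{rev} give $\limsup\int_{Q_T}q_nv_n\leq\int_{Q_T}qv$. The function $q_nv_n$ is the sum of $a_{ii}e^{-2\alpha_it}u_{in}^3$ and of non-negative terms. By Fatou's lemma again,
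\begin{align*}
\limsup\int_{Q_T}e^{-2\alpha_it}u_{in}^3\leq\int_{Q_T}e^{-2\alpha_it}u_i^3.
\end{align*}
Together with weak convergence, this gives strong convergence in $L^3(Q_T)$. As $T$ can be taken arbitrarily large, (c) follows. $\Box$

\section{Proof of Theorem~\ref{th2}}

If $\bU$ is a periodic solution of
\begin{align}
\frac{d}{ds}p_i(\bU(s))=1-U_i(s),\qquad i=1,\dots,m,\label{tw}
\end{align}
then $\bU(\sigma x_1-\sigma^2t)$ solves the local system for every $\sigma$. In the cyclic case, each equation in \eqref{tw} determines $U_i$ from $U_{i-1}$. The next lemma describes this map. A bar denotes the mean over a period, and $[\phi]$ is the Lipschitz constant of $\log\phi$.

\begin{lemma}\label{lem2}
Let $\gamma\in[0,1]$ and let $\nu$ be positive, continuous and $\Theta$-periodic. There is a unique positive, continuous, $\Theta$-periodic function $U=\cS\nu$ such that, with $\mu=\nu+\gamma U$ and $P=\mu U$, one has $P'=1-U$. The map $\cS$ is continuous for uniform convergence, $\overline U=1$, and the following hold for $r<s$.
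\begin{enumerate}
\item[(i)] $\min\nu\leq P\leq\max\nu+1$.
\item[(ii)] $P(r)e^{-I}\leq P(s)\leq P(r)e^{-I}+s-r$, where $I=\int_r^s1/\mu$.
\item[(iii)] If $\mu\geq K$ on $[r,s]$, then $P(s)\geq\frac12\min(s-r,K)$. If $\mu\leq K$ on $[r,s]$, then $P(s)\leq K+P(r)e^{-(s-r)/K}$.
\item[(iv)] If $\nu\geq\Theta$, then $\frac12\leq U\mu\,\overline{1/\mu}\leq2$.
\item[(v)] $[U]\leq[\nu]+[P]$.
\end{enumerate}
\end{lemma}

\no\textbf{Step 1. A block of five species. }
Let $R$ be a large integer, and set
\begin{align*}
\Lambda=\log R,\qquad M=R^{90},\qquad\Theta=50M,\qquad\Gamma=R^{140},\qquad S=\Theta-125,\qquad\gamma_0=R^{-1000}.
\end{align*}
Let $\cB$ be the set of continuous $\Theta$-periodic functions $w$ with $1\leq w\leq R^{55}$, $[w]\leq R^{700}$, and
\begin{enumerate}
\item[(B1)] $w\leq R^{38}$ on $[-125,-75]$,
\item[(B2)] $w\geq R^{20}$ on $[-75,-44]$,
\item[(B3)] $R^{-s-1}\leq w(s)\leq\max(2,R^{1-s})$ on $[-44,S]$.
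\end{enumerate}
This set is convex and compact for uniform convergence. It contains the function given on $[-125,S]$ by $\log_Rw(s)=\max(0,\min(-s,s+100))$. For $w\in\cB$ and $\gamma\in[0,\gamma_0]$, define successively $U_l=\cS\nu_l$, with
\begin{align}
\begin{aligned}
&\nu_1=\Gamma w,\qquad\nu_2=\Lambda^{-2}+R^{41}U_1,\qquad\nu_3=1+\Gamma U_2,\\
&\nu_4=R^{-2}+R^{40}U_3,\qquad\nu_5=\Lambda^{-1}+R^{79}U_4.
\end{aligned}\label{block}
\end{align}
In Steps 1 and 2, $\mu_l$ and $P_l$ are the corresponding functions of Lemma~\ref{lem2}. Finally, let
\begin{align*}
\lambda=R^{50}/P_5(0),\qquad Fw(s)=1+\lambda U_5(s+50).
\end{align*}
The map $F$ is continuous. Since $\nu_l\geq R^{-2}$, five applications of (i) give $U_l,P_l\leq R^{600}$. In particular, $0\leq\mu_l-\nu_l\leq R^{-3}$.

The mechanism is as follows. Species 1 and 3 invert their inputs, so that $U_4$ is comparable to $R^{-81}P_2P_4w$ when $w\leq R^{41}$. A pulse of $w$ higher than $R^{41}$ empties both $P_2$ and $P_4$, which refill at most at unit speed. Once the pulse has passed, $U_4$ is therefore of order $R^{-81}$. This empties $P_5$, from the level $R^{79}$ and at a prescribed rate, and creates a higher pulse further on.

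\medskip
\no\textbf{Step 2. The inclusion $F(\cB)\subset\cB$. }
We write $X\lesssim Y$ if $X\leq\Lambda^CY$ for an absolute constant $C$ and all large $R$, uniformly in $w$ and $\gamma$. We write $X\asymp Y$ if also $Y\lesssim X$. Note that $1\leq w\leq2$ on $[1,S]$, that $w\geq R^{20}$ on $[-75,-25]$, and that $[S,S+50]$ is the interval of (B1) shifted by one period.

\smallskip
\emph{Species 1 and 2.} Since $\frac14\leq\overline{1/w}\leq1$, (iv) gives $U_1\asymp1/w$. Thus $\mu_2\asymp1+R^{41}/w$, and $1\lesssim P_2\lesssim R^{41}$ by (i). Hence, everywhere,
\begin{align}
\min(1,R^{-41}w)\lesssim U_2\lesssim R^{41}.\label{u2a}
\end{align}
On $[1,S]$ we have $\mu_2\asymp R^{41}$, so (iii) gives $P_2\gtrsim\min(s,R^{41})$. On $[S,S+50]$ we have $\mu_2\gtrsim R^3$, so (ii) gives $P_2\asymp R^{41}$. Therefore
\begin{align}
\min(1,R^{-41}s)\lesssim U_2\lesssim1\ \text{ on }[1,S],\qquad U_2\asymp w\ \text{ on }[S,S+50].\label{u2b}
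\end{align}
On $[-44,-43]$ we have $w\geq R^{42}$, so $\mu_2\leq2\Lambda^{-2}$. By (iii), $P_2(-43)\leq2\Lambda^{-2}+R^{600}e^{-\Lambda^2/2}\leq1$. As $P_2'\leq1$, it follows that $P_2\asymp1$ on $[-43,80]$. Using also $U_2=1-P_2'$, we get
\begin{align}
U_2\asymp\min(1,R^{-41}w)\ \text{ on }[-43,80],\qquad\int_{-75}^{-43}U_2\geq P_2(-75)-P_2(-43)\gtrsim R^{41}.\label{u2c}
\end{align}

\emph{Species 3 and 4.} By \eqref{u2a}, $\mu_3\asymp\Gamma U_2$ and $\nu_3\geq\Theta$. On $[R^{41},S]$ we have $U_2\asymp1$. The rest of the period has length at most $2R^{41}$, and there $1/U_2\lesssim R^{41}$. So $\overline{1/U_2}\asymp1$, and (iv) gives $U_3\asymp1/U_2$. Since $R^{40}/U_2\gtrsim R^{-1}$, we have everywhere
\begin{align*}
\mu_4\asymp R^{40}/U_2,\qquad P_4\gtrsim R^{-1},\qquad Y:=R^{79}U_4\asymp R^{39}P_4U_2.
\end{align*}
By \eqref{u2c}, $\int_{-75}^{-43}1/\mu_4\gtrsim R$, so (ii) gives $P_4(-43)\leq33$. On $[-43,S]$ we have $\mu_4\gtrsim R^{40}$, so (iii) gives $P_4\gtrsim\min(s+43,R^{40})$ there. In particular $P_4\asymp1$ on $[-42,80]$. On $[R^{41},S]$ we have $\mu_4\asymp R^{40}$, so (iii) gives $P_4\asymp R^{40}$ on $[2R^{41},S]$. By (ii) this persists on $[S,S+50]$, where $\mu_4\gtrsim R^2$. Combining these facts with \eqref{u2a}--\eqref{u2c}, and with $w\leq R^{41}$ on $[-40,80]$, we obtain
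\begin{align}
&Y\gtrsim R^{-3}\min(w,R^{41})&&\text{everywhere},\label{y1}\\
&Y\asymp R^{-2}w&&\text{on }[-40,80],\label{y2}\\
&Y\gtrsim R^{79}\min(1,R^{-41}s)^2&&\text{on }[1,S+50],\label{y3}\\
&Y\asymp R^{79}&&\text{on }[2R^{41},S].\label{y4}
\end{align}

\emph{Species 5.} Here $0\leq\mu_5-\Lambda^{-1}-Y\leq R^{-3}$. By \eqref{y4} and (iii), $P_5(S)\asymp R^{79}$. Between $S$ and $\Theta+2R^{41}$ the function $P_5$ grows by at most $3R^{41}$, and on the remainder of the period we can use (iii) again. So $P_5\lesssim R^{79}$ everywhere.

We have $\mu_5\gtrsim R$ on $[-125,-4]$. This follows from \eqref{y3} and periodicity on $[-125,-75]$, from \eqref{y1} on $[-75,-40]$, and from \eqref{y2} and (B3) on $[-40,-4]$. On $[-4,0]$ we use $1/\mu_5\leq\Lambda$. Then (ii) gives $P_5(0)\gtrsim R^{75}$, and so
\begin{align}
\lambda\lesssim R^{-25},\qquad\lambda U_5\lesssim R^{54}/\mu_5\quad\text{everywhere}.\label{lam}
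\end{align}
On $[0,80]$ we have $Y\lesssim R^{-1}$, so $\Lambda-1\leq1/\mu_5\leq\Lambda$. By (ii), $P_5(0)R^{-s}\leq P_5(s)\leq e^{80}P_5(0)R^{-s}+80$, whence
\begin{align}
R^{50-s}\lesssim\lambda U_5(s)\lesssim R^{50-s}+R^{-25}\qquad\text{on }[0,80].\label{ramp}
\end{align}
Also $P_5(80)\lesssim1$, so $P_5\lesssim s$ for $s\geq80$. By \eqref{y3}, $U_5\lesssim R^3$ on $[80,R^{41}]$ and $U_5\lesssim1$ on $[R^{41},S+50]$. Thus
\begin{align}
\lambda U_5\lesssim R^{-22}\qquad\text{on }[80,S+50].\label{tail}
\end{align}

\emph{Conclusion.} For large $R$, \eqref{lam} gives $1\leq Fw\leq R^{55}$. On $[-75,-25]$, \eqref{y1} gives $\mu_5\gtrsim R^{17}$, so $\lambda U_5\lesssim R^{37}$. This is (B1) for $Fw$.

On $[-25,0]$ we have $P_5\geq P_5(0)-25\geq P_5(0)/2$, and $\mu_5\lesssim R^{24}$ by \eqref{y2} and (B3). Hence $\lambda U_5\gtrsim R^{26}$ there. On $[0,6]$, \eqref{ramp} gives $\lambda U_5\gtrsim R^{44}$. This is (B2) for $Fw$. Property (B3) follows from \eqref{ramp} and \eqref{tail}.

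Finally, $[P_l]\leq R^2(1+R^{600})\leq R^{603}$ and $[\nu_{l+1}]\leq[U_l]$. So (v) gives $[U_5]\leq[w]+5R^{603}$. Since $\lambda U_5/(1+\lambda U_5)\leq1-R^{-55}$,
\begin{align*}
[Fw]\leq(1-R^{-55})(R^{700}+5R^{603})\leq R^{700}.
\end{align*}
We now fix $R$ so large that $F(\cB)\subset\cB$ for all $\gamma\in[0,\gamma_0]$.

\medskip
\no\textbf{Step 3. The travelling wave. }
By Schauder's theorem there is $w\in\cB$ with $w(s)=1+\lambda U_5(s+50)$. Let $m=5M$ and
\begin{align*}
U_{5k+l}(s)=U_l(s-50k),\qquad 0\leq k<M,\quad1\leq l\leq5.
\end{align*}
The input of the first species of block $k$ is $\Gamma w(s-50k)=\Gamma+\Gamma\lambda U_{5k}(s)$. This holds also for $k=0$, with indices modulo $m$, because $\Theta=50M$. By \eqref{block}, $\bU$ solves \eqref{tw} for the system \eqref{cyc} in which the pairs $(c_i,b_i)$ repeat the pattern
\begin{align*}
(\Gamma,\Gamma\lambda),\quad(\Lambda^{-2},R^{41}),\quad(1,\Gamma),\quad(R^{-2},R^{40}),\quad(\Lambda^{-1},R^{79}).
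\end{align*}
The functions $U_1\asymp1/w$ and $\mu_1(\bU)=\Gamma w+\gamma U_1$ are not constant.

For any SKT system with all $c_i>0$, and any $\bu\in(0,\infty)^m$, the matrix $D\bp(\bu)$ is similar to $(\delta_{ij}\mu_i(\bu)+a_{ij}u_j)$. By Gershgorin's theorem, as in \cite{CJ21},
\begin{align}
\text{every eigenvalue of }D\bp(\bu)\text{ has positive real part}.\label{ell}
\end{align}
So $\bp$ is a local diffeomorphism, and \eqref{tw} shows that $\bU$ is smooth. For $k\in\mathbb N$ let $\sigma=k\Theta$ and $\bv^k(t,x)=\bU(\sigma x_1-\sigma^2t)$. These are smooth, positive, time-periodic solutions on $\T^N$. If $H$ were as in (a), then $\int H(\bv^1(t))$ would be strictly decreasing, which is impossible. This proves (a).

\medskip
\no\textbf{Step 4. Loss of compactness. }
Smooth solutions can be approximated without an entropy.

\begin{lemma}\label{lem3}
Let $\O=\T^N$, $f_i=0$, $c_i>0$ and $a_{ij}\geq0$. Let $\bv$ be a smooth positive solution of the local system on $[0,T]$ that depends only on $(t,x_1)$. If $\bu_{0n}=\bv(0,\cdot)$, then $\nor{\bu_n-\bv}_{L^\infty(Q_T)}=O(n^{-3/2})$.
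\end{lemma}

From now on, $\mu(s)=\mu_1(\bU(s))$. Let $\omega^k$ be the smooth positive solution of the linear problem
\begin{align*}
\p_t\omega^k=\p_{x_1}^2\big(\mu(\sigma x_1-\sigma^2t)\,\omega^k\big),\qquad\omega^k(0,\cdot)=2+\cos2\pi x_1.
\end{align*}
Then $(\bv^k,\omega^k)$ solves the enlarged local system in (c). By Lemma~\ref{lem3} there are $n_1<n_2<\dots$ such that, for $n\geq n_k$, the nonlocal solution with the same datum differs from $(\bv^k,\omega^k)$ by at most $1/k$ on $(0,k)\times\T^N$. Use this datum for $n_k\leq n<n_{k+1}$, and the first one for $n<n_1$. The first $m$ components do not depend on the last one. They converge weakly-$*$ to $\overline{U_i}=1$, as do their data, whereas
\begin{align*}
\int_{Q_T}|u_{1n}-1|\to T\,\overline{|U_1-1|}>0.
\end{align*}
This proves (b).

\medskip
\no\textbf{Step 5. The weak limit. }
It remains to find the limit of $\omega^k$, which we do with a corrector as in periodic homogenization. Since $v_1^k$ solves the same linear equation, the comparison principle gives $0<\omega^k\leq Cv_1^k\leq C'$. Let
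\begin{align*}
y(s)=\int_s^\infty\exp\Big(-\int_s^r\frac1\mu\Big)dr,\qquad d=\overline y>0.
\end{align*}
Then $y$ is periodic and $\mu y'=y-\mu$. Since $\overline{yy'}=0$ and $\mu$ is not constant,
\begin{align*}
\overline\mu-d=-\overline{\mu y'}=\overline{(y-\mu)y'}=\overline{\mu(y')^2}>0.
\end{align*}
Let $\chi$ be a periodic function with $\chi'=y-d$, so that $\mu-\chi'+\mu\chi''=d$. Given a smooth $\psi(t,x_1)$ that vanishes at $t=T$, put $\vfi=\psi+\sigma^{-2}\chi(\sigma x_1-\sigma^2t)\p_{x_1}^2\psi$. Then
\begin{align*}
\p_t\vfi+\mu(\sigma x_1-\sigma^2t)\,\p_{x_1}^2\vfi=\p_t\psi+d\,\p_{x_1}^2\psi+O(\sigma^{-1}).
\end{align*}
Testing with $\vfi$, we see that every weak-$*$ limit of $\omega^k$ solves the heat equation with diffusivity $d$. Hence the enlarged nonlocal solutions converge weakly-$*$ to
\begin{align*}
\big(1,\dots,1,\ 2+e^{-4\pi^2dt}\cos2\pi x_1\big).
\end{align*}
The local problem would require the diffusivity $\mu_1(1,\dots,1)=\overline\mu$, and $\overline\mu>d$. This proves (c). $\Box$

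\section{Proofs of the lemmas}\label{sec.lem}

\no\textbf{Proof of Lemma~\ref{lem1}. }
Choose $r>0$ such that $J$ is bounded away from zero on $B_r$. Take $0\leq\eta\in C_c^\infty(B_r)$ with $\eta=1$ on $B_{r/2}$, and set
\begin{align*}
k_n(x,y)=\frac{\eta(n(x-y))}{\int_\O\eta(n(x-y'))\,dy'},\qquad A_nv(x)=\int_\O k_n(x,y)v(y)\,dy.
\end{align*}
By the cone property, the denominator is at least $C^{-1}n^{-N}$ for $x\in\O$. Thus $nk_n+|\nabla_xk_n|\leq Cn^{N+1}$, and both functions vanish for $|x-y|\geq r/n$. Since $\int_\O k_n\,dy=1$, the quantities $A_nv-v$ and $\nabla A_nv$ are the integrals of $v(y)-v(x)$ against $k_n$ and $\nabla_xk_n$. The Cauchy--Schwarz inequality gives
\begin{align*}
n^2|A_nv-v|^2(x)+|\nabla A_nv|^2(x)\leq C\int_\O J_n(x-y)(v(y)-v(x))^2dy.
\end{align*}
This is the first estimate in (i). The second follows from Poincar\'e's inequality for $A_nv$.

In (ii), $A_nv_n$ is bounded in $H^1(\O)$ and $A_nv_n-v_n\to0$ in $L^2(\O)$. Rellich's theorem gives $v\in H^1(\O)$ and $v_n\to v$ in $L^2(\O)$. On $\O\times\R^N$ define
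\begin{align*}
d_nv=\sqrt{C_1J(z)/2}\;\mathbf 1_\O(x+z/n)\,n\big(v(x+z/n)-v(x)\big),\qquad dv=\sqrt{C_1J(z)/2}\;z\cdot\nabla v(x).
\end{align*}
Then $\cE_n(v,\vfi)=\int d_nv\,d_n\vfi$. By \eqref{def.J} and radial symmetry, $\int dv\,d\vfi=\int_\O\nabla v\cdot\nabla\vfi$. The sequence $d_nv_n$ is bounded in $L^2$. Moving the difference quotient onto a test function in $C_c^\infty(\O\times\R^N)$ shows that its weak limit is $dv$. For smooth $\vfi$, dominated convergence gives $d_n\vfi\to d\vfi$ strongly in $L^2$. The remaining assertions follow. $\Box$

\medskip
\no\textbf{Proof of Lemma~\ref{lem2}. }
The relation $P=U(\nu+\gamma U)$ defines a smooth function $U=\Upsilon(P,\nu)$ on $(0,\infty)^2$. It is strictly increasing in $P$ and equals $1$ exactly when $P=\nu+\gamma$. The equation $P'=1-\Upsilon(P,\nu(s))$ leaves the interval $[\min\nu+\gamma,\max\nu+\gamma]$ forward invariant. So its period map has a fixed point in this interval, which gives existence and (i). The difference of two distinct positive solutions is strictly monotone, which gives uniqueness. Continuity of $\cS$ follows from uniqueness and the Arzel\`a--Ascoli theorem. Integration over a period gives $\overline U=1$.

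Properties (ii) and (iii) follow from $P'=1-P/\mu$, by variation of constants and comparison, together with $1-e^{-x}\geq\frac12\min(x,1)$. If $\nu\geq\Theta$, then $P'\leq1$ and periodicity give $\max P-\min P\leq\Theta\leq\min P$. Since $\overline{P/\mu}=1$, (iv) follows. Finally, if $U(s)\geq U(r)$, then $\mu(s)/\mu(r)\geq\min(1,\nu(s)/\nu(r))$. Hence
\begin{align*}
0\leq\log\frac{U(s)}{U(r)}\leq\log\frac{P(s)}{P(r)}+\Big|\log\frac{\nu(s)}{\nu(r)}\Big|,
\end{align*}
which gives (v). $\Box$

\medskip
\no\textbf{Proof of Lemma~\ref{lem3}. }
By uniqueness, $\bu_n$ depends only on $t$ and $x_1$, which we call $x$. On functions of $x$,
\begin{align*}
\Dn\phi=K_n*\phi-C_1n^2\phi,\qquad K_n=C_1n^3K(n\,\cdot),
\end{align*}
where the marginal $K$ of $J$ is bounded, even and compactly supported. Thus $\nor{K_n*\phi}_{L^\infty}\leq Cn^{5/2}\nor{\phi}_{L^2(\T)}$. Taylor's formula gives $r_n:=(\Dn-\p_x^2)\bp(\bv)=O(n^{-2})$ uniformly. The error $e=\bu_n-\bv$ satisfies
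\begin{align}
\p_te=\Dn(Ae+Q(e))+r_n,\qquad e(0,\cdot)=0,\label{err}
\end{align}
with $A=D\bp(\bv)$ and $Q_i(e)=e_i\sum_ja_{ij}e_j$. By \eqref{ell}, the matrix $\Sigma=2\int_0^\infty\exp(-\theta A^T)\exp(-\theta A)\,d\theta$ is smooth in $(t,x)$, symmetric and positive definite. It satisfies $\Sigma A+A^T\Sigma=2I$, so that $\Sigma z\cdot Az=|z|^2$.

Consider an interval $[0,t_*]$ on which $|e|\leq\eta$, where $\eta>0$ is small and independent of $n$. With $\delta\phi=\phi(y)-\phi(x)$,
\begin{align*}
\delta(\Sigma e)\cdot\delta(Ae+Q(e))&\geq(1-C\eta)|\delta e|^2-C|x-y||e(y)||\delta e|-C|x-y|^2|e(y)|^2\\
&\geq-C|x-y|^2|e(y)|^2.
\end{align*}
Test \eqref{err} with $\Sigma e$ and use $\int K_n(z)z^2dz=2$. This gives $\frac{d}{dt}\int\Sigma e\cdot e\leq C\nor{e}_{L^2}^2+Cn^{-4}$, and so $\nor{e}_{L^2}\leq Cn^{-2}$. Consequently $|K_n*(Ae+Q(e))|\leq Cn^{1/2}$. Multiplying \eqref{err} pointwise by $\Sigma e$ now gives, for large $n$,
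\begin{align*}
\p_t(\Sigma e\cdot e)\leq-C^{-1}n^2|e|^2+Cn^{1/2}|e|.
\end{align*}
Therefore $|e|\leq Cn^{-3/2}$ on $[0,t_*]$. For large $n$ this is less than $\eta/2$, and by continuity we may take $t_*=T$. $\Box$

\end{document}
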